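# Gossip aggregation with linearly many messages: optimal time for every fan-in and loss rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pandurangan compute aggregates over lossy links in O(log n) rounds with O(n log log n) messages. Haeupler and Malkhi later achieved O(n) messages and optimal time, assuming reliable links and nodes that can answer superpolylogarithmically many calls per round. We remove both assumptions. With fan-in Δ ≥ 1 and failure rate ε ≤ 1/2, exact aggregates can be computed with O(n) messages in

$$\Theta\left(\log\log n+\frac{\log n}{\log(\Delta+1)}+\frac{\log n}{\log(1/\varepsilon)}\right)$$

rounds, and both bounds are optimal. We also determine the time–message trade-off for all-to-all gossip without addresses, down to O(n log log n) messages. At that budget the optimal time is Θ(log n log log n), improving the previous O(√n).

## 1. Models, previous work and results

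Logarithms are base 2, L = ⌈log n⌉, and n is sufficiently large. "W.h.p." means with probability at least 1 − n^{−c}, for any prescribed constant c. Hidden constants depend only on c and have not been optimized.

### 1.1 Gossip with addresses

There are n nodes with distinct O(log n)-bit addresses. Each node initially knows its own address and input, and the parameters L, Δ and ε.

In each synchronous round a node may place one *call*, either to a uniformly random node or to an address it has learned. A call consists of a request and a reply, and the reply may depend on the requests received in that round. The receiver of a message learns the sender's address. We count every call, including unsuccessful ones.

There are three restrictions.

- **Crashes.** At most εn nodes are dead from the start. They are chosen independently of the random choices.
- **Loss.** Each call is independently *faulty* with probability ε. An adversary may delete the request or the reply of a faulty call.
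- **Fan-in.** A node is *overloaded* if more than Δ calls are directed to it in one round. The adversary then lets at most Δ of them through, possibly none.

The adversary knows everything except future random choices.

An *aggregate* combines the inputs of the live nodes by an associative and commutative operation. Let b ≥ 1 bits suffice to encode the aggregate of any subset of the inputs. Examples are Min, Max, Sum, Count, the Rank of a given value, and Average (as a sum and a count).

The best previous results known to us are the following.

| Work | Rounds | Messages | Conditions |
|---|---|---|---|
| Kempe et al. [KDG] | O(log n) | O(n log n) | tolerates loss |
| Kashyap et al. [K+] | O(log n log log n) | O(n log log n) | tolerates loss and crashes |
| Chen–Pandurangan [CP] | O(log n) | O(n log log n) | tolerates loss and crashes; sums approximate |
| Haeupler–Malkhi [HM] | O(log log n + log n/log Δ) | O(n) | reliable links; Δ = log^{ω(1)} n |

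The result of [HM] improved on Avin and Elsässer [AE]. It uses O(n(b + log n)) bits, and after F crashes it reaches all but o(F) of the survivors.

Linear message complexity was also known in two other settings. Alistarh et al. [AGGZ] obtain it under oblivious failures in a stronger communication model. Elsässer and Kaaser [EK] obtain it in O(log n) rounds when a leader is given, and use O(n log log n) messages otherwise.

**Theorem 1.** Let Δ ≥ 1 be an integer and let 0 ≤ ε ≤ 1/2. Put

$$T^*=\log\log n+\frac{\log n}{\log(\Delta+1)}+\frac{\log n}{\log(1/\varepsilon)},$$

where the last term is 0 if ε = 0.

**(a)** There is an algorithm in which, w.h.p., every live node learns the exact aggregate in O(T\*) rounds using O(n) calls in total. Each message has O(b + log n) bits. The message contents, excluding the sender addresses supplied by the network, total O(nb) bits.

**(b)** Every algorithm computing OR with error probability at most 1/n needs Ω(T\*) rounds, and Ω(n) expected calls on some input.

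Part (a) improves on earlier work in three ways.

1. With constant loss and crash rates, the setting of [CP], it lowers O(n log log n) messages to the optimal O(n) in the optimal O(log n) rounds. Answers are exact and fan-in 1 suffices. This answers negatively, in their own fault model, the question of [CP] whether Ω(n log log n) messages are necessary.
2. It extends the optimal bounds of [HM] to every fan-in and every ε ≤ 1/2, and it includes every survivor.
3. It lowers the bit complexity of [HM] whenever b = o(log n).

For ε = 0 and Δ = log^{ω(1)} n, our round and call bounds equal those of [HM], which are already optimal. The first two terms of the time lower bound are also due to [HM]. We include a short proof of (b) for completeness.

### 1.2 Gossip without addresses

In *uniform gossip*, every call goes to an independent uniformly random node. There are no failures and no fan-in limit. Both messages of a call depend only on the states at the start of the round.

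An execution is *complete* if, for all nodes u and v, a chain of calls in strictly increasing rounds leads from u to v. A call may be traversed in either direction. This is the all-to-all gossip problem. If nodes exchange their running aggregate in each call, a complete execution computes any idempotent aggregate, such as Max, Min or set union, with b-bit messages.

Berenbrink, Czyzowicz, Elsässer and Gąsieniec [BCEG] proved that O(log n) rounds require Ω(n log n) messages. They also gave two protocols:

- O(n log n/log log n) messages in O(log² n/log log n) rounds;
- O(n log log n) messages in O(√n) rounds.

In particular, as [EK] note, the time-independent Ω(n log n) lower bound stated in [CP] does not apply to this model.

**Theorem 2.**

**(a)** For every integer r with 3 ≤ r ≤ log L, there is a uniform gossip protocol with O(r log n) rounds that w.h.p. is complete and makes O(n log log n + 2^{−r} n log n) calls.

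**(b)** Every t-round uniform gossip protocol that is complete with probability at least 1/2 has t = Ω(log n). Its expected number of calls is at least

$$4^{-4-40t/\ln n}\; n\ln n .$$

Hence, for a suitable constant C and Cn log log n ≤ M ≤ n log n, the optimal time with M calls is

$$\Theta\left(\log n\cdot\log\frac{2n\log n}{M}\right).$$

The two running times of [BCEG] thus drop to Θ(log n log log log n) and Θ(log n log log n). Part (b) concerns completeness, and we do not claim it for every individual aggregate function.

### 1.3 Standard tools

We use Chernoff–Hoeffding bounds. These also hold for the number of occupied bins in a given set when balls are thrown independently [DR].

We also use McDiarmid's inequality [McD]. If changing one of m independent variables changes a function by at most γ, then the function deviates from its mean by at least t with probability at most 2exp(−2t²/(mγ²)).

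All concentration bounds are applied conditionally on the preceding history.

## 2. Proof of Theorem 1(a)

We follow the outline of [HM]: organize a sparse set of nodes, square the cluster sizes, and recruit the other nodes by pushing and then pulling. To handle loss and small fan-in we make three changes:

- Clusters may be trees rather than stars.
- Their construction may lose members at every step, and we control only totals and maximum sizes.
- Reliable communication takes place over fixed graphs. Retransmissions then add to the length of a path instead of multiplying it.

Put

$$d=\min\{\Delta+1,\ 1/\varepsilon,\ 2^{L/\log L}\},\qquad T=L/\log d .$$

Then 2 ≤ d ≤ n^{o(1)}, Δ ≥ d/2, log L ≤ T ≤ L and T = Θ(T\*). We may assume ε = 1/d, since increasing ε only strengthens the adversary. Every stage below runs for a fixed number of rounds, known to all nodes.

### 2.1 Primitives

A *line* from u to v is a copy of v's address stored at u, together with a colour. We say that u *owns* the line. We maintain three properties:

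- there are O(1) colours;
- each node owns at most one line of each colour;
- at most Δ lines of each colour end at any node.

A *step* consists of one round for each colour. Every line can therefore be used once per step without overload. A non-faulty call on a line carries data in both directions.

An *invitation* from v offers its recipient a line to v and specifies its colour. In each stage a node sends O(d) invitations and accepts at most one. Its i-th invitation has colour ⌈i/Δ⌉ = O(1), from a palette reserved for that stage. This maintains the three properties, even though the sender may not know which invitations were accepted.

**Lemma 1.** Let g₁, …, g_h be independent, each distributed as the number of calls up to and including the first non-faulty one. Then Σgᵢ = O(h + T) w.h.p.

*Proof.* We have $\mathbb E\,d^{(g_i-1)/2}\le\sum_{j\ge0}d^{-j/2}<4$. By Markov's inequality,

$$\Pr\Big[\sum_i(g_i-1)\ge4h+2cT\Big]\le4^h d^{-2h-cT}\le n^{-c}.\qquad\blacksquare$$

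To *flood* over a set of lines, use each of them in every step, with every node forwarding the smallest value it has seen. By Lemma 1, the minimum traverses any given path of O(T) lines in O(T) steps w.h.p.

**Lemma 2.** Consider a forest of depth O(T) in which every non-root knows its parent. Suppose each edge is a line that is either owned by the child or used in every step anyway. Then w.h.p. every root can learn the exact aggregate of its tree in O(T) steps, using O(n) additional calls of O(b) bits each.

*Proof.* First, every child announces itself to its parent. On a line that is not used in every step, it repeats the call until it receives an acknowledgement. By Lemma 1 and a union bound, all nodes know their children after O(T) steps.

Next, once a node has the subtotals of all its children, it sends its own subtotal to its parent in the same way. A parent keeps one subtotal per child, so duplicates caused by lost acknowledgements do no harm.

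Give each edge its own independent sequence of fault bits for its successive attempts. Let g_e be the position of the first non-faulty attempt on edge e. The running time is at most the largest sum of the g_e along a leaf-to-root path. This is O(T) by Lemma 1 and a union bound over at most n paths.

In each of the two passes, the number of additional calls is at most Σ_e g_e. This is O(n) by Lemma 1. ∎

**Lemma 3.** Suppose at most n/32 nodes are *taken*. Send m invitations to random nodes, where n^{0.9} ≤ m ≤ n/32, while no other calls are made. Then w.h.p. at least m/8 live nodes that are not taken receive an invitation.

*Proof.* Count the calls that are non-faulty and hit a live, untaken node hit by none of the other m − 1 calls. Each call is counted with probability at least ½(½ − 1/32 − 1/32) = 7/32. Changing one call changes the count by at most 2. Apply McDiarmid's inequality. ∎

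### 2.2 Stage 1: a sparse core

Call d *large* if d > L^{1002}, and *small* otherwise. Set

$$a=\begin{cases}2^{300}&\text{if } d\text{ is large},\\ \max\{2^{300},\lfloor\min(d,\sqrt L)\rfloor\}&\text{if } d\text{ is small}.\end{cases}$$

Let h be the least integer with a^h ≥ L^{1000}. Put s₀ = a^h and q = s₀^{−0.03}. Then

$$a=O(d),\qquad s_0\le L^{1001},\qquad 8^h\le s_0^{0.01},\qquad q\ge L^{-31}.$$

Each live node becomes a *seed* independently with probability 1/(L²s₀). The seeds form generation 0. For i = 0, …, h − 1, each node of generation i invites a random node in each of a consecutive rounds, enclosing the address of its seed. A node not yet recruited accepts one invitation, if it receives any, and joins generation i + 1.

The recruited nodes, including the seeds, form the *core*. The nodes of generation h are *antennas*.

W.h.p. the number of seeds lies between n/(4L²s₀) and 2n/(L²s₀). Hence

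$$|\text{core}|\le4n/L^2. \tag{1}$$

By Lemma 3, each generation is at least a/8 times as large as the previous one. So there are at least 8^{−h}n/(4L²) ≥ s₀^{−0.02}n antennas.

The stage takes ah rounds. For large d this is O(log L). For small d it is O(√L log L), while T = Ω(L/log L). In both cases it is O(T).

Our next goal is the following property.

> **(C)** For a known s with s₀ ≤ s ≤ n^{o(1)}, the core contains disjoint rooted trees, called *clusters*, with lines from children to parents. There are at most n/s^{0.9} clusters. Each has depth O(log s/log d) and contains at most s antennas. Together they contain at least qn antennas.

For small d we have log a = Ω(log d), so the trees just built satisfy (C) with s = s₀. In that case Stage 2 is skipped.

### 2.3 Stage 2: squaring, for large d

Discard the lines of Stage 1 and define

$$\lambda=s_0^{0.1},\qquad s_j=s_0^{2^j},\qquad A_j=\lambda(s_0/\lambda)^{2^j},\qquad q_j=8^{-j}s_0^{-0.02}.$$

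Thus A_{j+1} = A_j²/λ and s_j^{0.9} ≤ A_j ≤ s_j. Let J be the largest index with s_J ≤ d/2. Then 0 ≤ J ≤ log L, and so q_j ≥ q for j ≤ J.

We maintain the following invariant.

> **(I_j)** There are at most n/A_j *hubs* and at least q_j n antennas. Each antenna holds the address of one hub, and at most s_j antennas hold the same address.

The invariant (I₀) holds with the seeds as hubs. Iteration j < J has four rounds.

1. Each hub is *promoted* independently with probability p_j = λ/(2A_j). Each antenna calls its hub to ask whether it was promoted.
2. Each antenna that hears "yes" sends its hub's address to a random node.
3. Each antenna calls its hub and reports one address received in round 2, if it received any.
4. Each hub chooses one reported address, if there is any. Each antenna calls its hub and adopts that address. An antenna that obtains no address stops being an antenna.

The promoted hubs are the new hubs. We check that (I_{j+1}) holds w.h.p.

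*Overload.* In rounds 1, 3 and 4, a hub receives at most s_j ≤ Δ calls. In round 2, w.h.p. no node receives more than L ≤ Δ calls.

*Upper bounds.* By Chernoff's bound, at most 2p_j n/A_j = n/A_{j+1} hubs are promoted. The address of a promoted hub is sent at most s_j times in round 2, so it is reported to at most s_j hubs. It is therefore adopted by at most s_j² = s_{j+1} antennas.

*Number of antennas.* Count the antennas that have a promoted hub and a non-faulty call in round 1. The mean is at least p_j qn/2 = n^{1−o(1)}. Different hubs contribute independently, each at most s_j = n^{o(1)}. So w.h.p. at least p_j qn/4 antennas send in round 2.

Call an old hub *big* if it has at least qA_j/2 antennas. The other hubs have at most qn/2 antennas in total, so the big hubs have at least q_j n/2.

Fix a big hub and expose the fault bits of round 3, which are independent of round 2. W.h.p. at least qA_j/8 of its antennas have a non-faulty call in round 3. The probability that no non-faulty call of round 2 hits one of these is at most

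$$\exp\left(-\frac{p_jqn}{4}\cdot\frac{qA_j}{16n}\right)=\exp\left(-\frac{s_0^{0.04}}{128}\right)=n^{-\omega(1)} .$$

Thus every big hub obtains an address. By Chernoff's bound, at least q_j n/8 of their antennas adopt an address in round 4. This proves (I_{j+1}).

After 4J = O(T) rounds, each antenna takes a line to its hub. One colour suffices because s_J ≤ Δ. Since s_J > √(d/2), these stars satisfy (C) with s = s_J.

### 2.4 Stage 3: connecting the clusters

Each root counts its antennas using Lemma 2. Call a cluster *good* if it has at least B = s^{0.8} antennas.

The other clusters contain at most ns^{−0.1} ≤ qn/2 antennas. So the good clusters contain at least qn/2 antennas, and their number K satisfies

$$K\ge qn/(2s)\ge n/s^{1.1}.$$

Now every antenna sends one invitation to a random node. Every antenna that receives invitations accepts one. These new lines and the cluster lines are the *core lines*.

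**Lemma 4.** W.h.p. any two nodes of good clusters are joined by a path of O(T) core lines.

*Proof.* Call an invitation *clean* if it is non-faulty and no other invitation has the same target. A clean invitation that hits an antenna creates a line.

Fix a good cluster and condition on the calls made from outside it. By (1), each of its invitations is clean with probability at least ½(1 − 4/L²) ≥ 1/3. By McDiarmid's inequality, w.h.p. every good cluster sends at least B/4 clean invitations.

This event depends only on the fault bits and on the partition of the calls into classes with a common target. Condition on both. The targets of the classes are then a uniformly random sequence of distinct nodes. In particular, k specified clean invitations all miss a set W with probability at most (1 − |W|/n)^k.

Let X and Y be sets of good clusters with |X| = x ≥ 1 and |Y| ≤ min(s^{0.2}x, K/2). The good clusters outside Y contain at least KB/2 antennas. The probability that all clean invitations from X miss these antennas is at most

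$$\exp\left(-\frac{KB}{2n}\cdot\frac{xB}{4}\right)\le\exp(-xs^{0.5}/8).$$

For each x there are at most $(n+1)^{x+s^{0.2}x}$ such pairs (X, Y). Since s ≥ L^{1000}, a union bound shows that w.h.p. this happens for no pair.

Consider the graph on the good clusters formed by the new lines. The closed neighbourhood of every nonempty X has more than min(s^{0.2}|X|, K/2) members, since otherwise we could take it as Y.

So every ball of a suitable radius O(L/log s) contains more than K/2 clusters, and any two such balls meet. Crossing a cluster takes O(log s/log d) lines. The resulting path has length O(L/log d) = O(T). ∎

### 2.5 Stage 4: a leader and a tree

The roots of the good clusters flood their addresses over the core lines for O(T) steps. By Lemmas 1 and 4, exactly one of them sees no smaller address. It becomes the *leader*.

The leader then floods a signal for O(T) steps. Each other node reached takes as its parent a neighbour from which it first receives the signal. It forwards the signal from the next step on.

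This produces a single tree of depth O(T). The tree contains all good clusters, and hence at least qn/2 nodes.

### 2.6 Stage 5: pushing to a constant fraction

Let α = 1/512. Run O(log L) blocks of 16 rounds. In the first block, every tree node invites 16 random nodes. In each later block, only the nodes that joined in the previous block do so. A node outside the tree joins by accepting one invitation.

As long as the tree has at most αn nodes, Lemma 3 shows that the number of inviting nodes at least doubles from one block to the next. Since q ≥ L^{−31}, the tree ends with more than αn nodes.

Each node invites in at most one block, so the stage makes at most 16n calls.

### 2.7 Stage 6: pulling in every survivor

Put β = α/12 and Q = ⌈4d/(αβ)⌉. For O(T) rounds, every live node outside the tree calls a random node. A tree node answers one of its requests in each round with an invitation, and the recipient joins the tree. Once a node has sent Q invitations in this stage, it is *exhausted* and stops answering.

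Let u_t n be the number of callers in round t = 0, 1, …. Suppose inductively that

$$\sum_{i<t}u_i\le2/\beta. \tag{2}$$

Then at most 2n/(βQ) ≤ αn/(2d) nodes are exhausted.

A call certainly succeeds if it is non-faulty, hits a non-exhausted tree node, and is the only call to that node. This event has probability at least ½ · (α/2) · ⅓ = β.

Its complement also has probability at most 3/d + 2u_t. Indeed, a fault, a dead target and an exhausted target each contribute at most 1/d. A live target outside the tree and a collision each contribute at most u_t.

McDiarmid's inequality, applied to the number of calls for which this event holds, gives w.h.p.

$$u_{t+1}\le u_t\min\{1-\beta,\ 3/d+2u_t\}+n^{-1/3}. \tag{3}$$

Hence u_t ≤ (1 − β)^t + n^{−1/3}/β. This maintains (2) throughout the stage and shows that the stage makes O(n) calls.

The sequence u_t is non-increasing, and it is at most 1/12 after O(1) rounds. While u_t ≥ 1/d, inequality (3) gives u_{t+1} ≤ 6u_t². So u_t ≤ 1/d after O(log L) rounds.

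From then on, each call fails with conditional probability at most min{1 − β, 5/d}. This is at most d^{−γ} for an absolute constant γ > 0. Since d^T = 2^L, w.h.p. every live node has joined after O(T) further rounds. The tree still has depth O(T).

### 2.8 Stage 7: aggregation and broadcast

Use all core lines in every step. Every other tree edge is owned by the child. By Lemma 2, the leader learns the exact aggregate of all live inputs.

The leader floods the result over the core lines, reaching all good clusters. Then repeat Stages 5 and 6, with the set of nodes that know the result in place of the tree, and with the result enclosed in every invitation. By the same analysis, every live node learns the result w.h.p.

**Cost.** Every stage takes O(T) rounds.

By (1), the calls in Stages 1–4 and all later calls on core lines number O(Tn/L²) = O(n/L). Each carries O(L + b) bits.

The remaining calls number O(n). Each carries at most a colour, O(1) control bits and one b-bit value.

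The totals are O(n) calls and O(nb) bits. This proves Theorem 1(a). ∎

## 3. Proof of Theorem 1(b)

Consider a t-round algorithm and no crashes. Compare the all-zero input with the input in which only node u has a 1. Sample all coins, random targets and fault bits in advance, for every node and round, and use them in both executions.

With probability at least 1 − 2/n both executions are correct, so every node ends in different states in the two. Let the adversary delete every faulty request and all calls to overloaded nodes.

**Calls.** A node other than u can end in different states only if it takes part in a call in one of the executions. So two correct executions together make at least (n − 1)/2 calls.

**Fan-in.** Let D be the set of nodes whose states differ before some round. Let D′ consist of D and the nodes called by D in either execution, so |D′| ≤ 3|D|.

Nodes outside D′ receive the same requests and give the same replies in both executions. Such a node can therefore come to differ only by receiving a reply from D′ in one of them. At most 2Δ|D′| nodes do so. Hence (6Δ + 3)^t ≥ n.

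**Loss.** With probability at least (ε/e)^t, all fault bits of u are set and no other node has u as a random target. Then nobody learns u's address, and all other nodes behave identically in the two executions. Thus (ε/e)^t ≤ 2/n, which gives t = Ω(log n/log(1/ε)).

**The log log n term.** Suppose t ≤ log log n. Join each node to its t sampled targets. With probability 1 − o(1), this graph has maximum degree at most L.

By induction, after i rounds every address known to a node lies within distance 3^i − 1 of it, and every differing node lies within distance 3^i − 1 of u. Indeed, calls in the next round span distance at most 3^i, and information crosses at most two calls in a round.

Hence $(L+1)^{3^t}\ge n$, so t = Ω(log log n). ∎

## 4. Proof of Theorem 2(a)

As in [BCEG], we alternate between collecting and spreading information among few active nodes. Their collection step uses random walks of length Θ(log n). Ours takes a single round: only the active nodes at which two streams of information meet may remain active.

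### 4.1 The protocol

Put ρ = 2^{−r}, so 1/L ≤ ρ ≤ 1/8. Define

$$f(x)=1-(1-x)e^{-x},\qquad g(x)=x(1-e^{-x}).$$

Let x₀ = ρ², x_{i+1} = f(x_i) and ξ = x_{r+1}. On [0, 1] we have 2x(1 − x) ≤ f(x) ≤ 2x. Consequently

$$\tfrac32\rho\le2\rho(1-2\rho)\le\xi\le2\rho .$$

Since ξ²/2 ≤ g(ξ) ≤ ξ², the number κ = ρ²/g(ξ) lies in [1/4, 1].

A *phase* has r + 2 rounds, in each of which exactly the *active* nodes call.

- After each of the first r + 1 rounds, all called nodes become active as well.
- After the last round, each active node that was called in that round stays active independently with probability κ. All other nodes become inactive.

An *epoch* chooses a new active set, including each node independently with probability ρ², and then runs ⌊L/4⌋ phases. In a *full round*, every node calls.

The protocol consists of O(log L) full rounds, eight epochs, and O(log L) further full rounds. It takes O(rL) rounds.

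### 4.2 The number of active nodes

**Lemma 5.** W.h.p., in every phase and for 0 ≤ i ≤ r + 1, the active fraction after i rounds is (1 + o(1))x_i.

*Proof.* Suppose the active fraction is x. Its expectation after the next round is f(x) + O(1/n), or κg(x) + O(1/n) if that round ends the phase. By McDiarmid's inequality, the actual fraction is within n^{−0.4} of its expectation w.h.p.

The nominal fractions x_i are all at least L^{−2}, and κg(ξ) = x₀. Let η be the absolute value of the natural logarithm of the ratio between the actual and the nominal fraction.

Both f(x) and 1 − e^{−x} are increasing and concave on [0, 1] and vanish at 0. So neither function enlarges ratios. While η ≤ 1, each of the first r + 1 rounds therefore replaces η by at most η + n^{−1/3}. The last round replaces it by at most 2η + n^{−1/3}.

At the start of an epoch, η ≤ n^{−1/3} w.h.p. Throughout the epoch, then, η = O(r·2^{L/4}n^{−1/3}) = o(1). ∎

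The doubling of η is the reason for resampling the active set in each epoch.

By Lemma 5, a phase makes O(nΣx_i) = O(ρn) calls. The whole protocol makes O(n log L + ρnL) calls, as claimed.

### 4.3 Completeness

Fix a source node. Call a node *informed* if a chain of calls has reached it from the source.

**Lemma 6.** Let L^{10} ≤ y ≤ n/L^{10}. A phase that starts with at least y informed active nodes w.h.p. ends with at least 3y/2.

*Proof.* Take a set of z informed active nodes, where L^{10} ≤ z ≤ n/L⁸, and expose their calls one at a time. Each call hits the set or an earlier target with probability at most 2/L⁸. W.h.p. at most z/L calls do so. Thus each of the first r + 1 rounds turns z informed active nodes into at least (2 − 1/L)z.

Discarding any surplus, before the last round we have a set Z of informed active nodes of size

$$z=(1+o(1))\,2y/\rho=o(\xi n).$$

By Lemma 5, there are (1 + o(1))ξn active nodes at that point. In the last round, consider two disjoint sets.

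- The nodes of Z that are called. Their expected number is (1 + o(1))z(1 − e^{−ξ}).
- The active nodes outside Z that are called from Z. Their expected number is (1 + o(1))ξz, and ξ ≥ 1 − e^{−ξ}.

Both sizes are counts of occupied bins with mean Ω(L^{10}). So w.h.p. both are within a factor 1 + o(1) of their means.

Every node in the two sets is informed and stays active with probability κ. By Chernoff's bound, the number that stay active is at least

$$(2-o(1))\,\kappa z(1-e^{-\xi})=(2-o(1))\,z\rho^2/\xi\ge(2-o(1))\,y.\qquad\blacksquare$$

**Initial full rounds.** While fewer than L^{13} nodes are informed, a full round fails to double their number with conditional probability O(L^{26}/n). W.h.p. only O(1) of the O(log L) initial rounds fail in this way. So at least L^{13} nodes become informed.

**Epochs.** Suppose an epoch starts with m ≥ L^{13} informed nodes. W.h.p. at least m/(2L²) of them are activated. We have

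$$(3/2)^{\lfloor L/4\rfloor}/(2L^2)\ge n^{1/8}.$$

By Lemma 6, the epoch ends with at least min(mn^{1/8}, n/L^{10}) informed nodes. After eight epochs, at least n/L^{10} nodes are informed.

**Final full rounds.** We use the pull argument of [KSSV]. If the uninformed fraction is u, Hoeffding's inequality shows that after a full round it is w.h.p. at most u² + n^{−1/3}. Starting from u ≤ 1 − L^{−10}, it falls to at most 2n^{−1/3} in O(log L) rounds.

Each remaining node then stays uninformed with conditional probability at most 2n^{−1/3} per round. So O(1) further rounds inform all nodes w.h.p.

A union bound over the n sources proves Theorem 2(a). ∎

## 5. Proof of Theorem 2(b)

Let k_v be the number of nodes from which a chain has reached v, including v itself. The expectation of Σ_v k_v grows by a factor of at most 3 per round. A complete execution has Σ_v k_v = n². Hence 3^t ≥ n/2, and t = Ω(log n).

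For the bound on calls, we allow the set of callers to depend on the entire history. Fix an integer p ≥ 2 and put

$$N=\Big(\frac1n\sum_v k_v^p\Big)^{1/p}.$$

Primes denote values after the next round.

**Lemma 7.** Condition on the history and on the set A of callers in the next round. Let θ ≥ 0, and let S contain A and every node v with k_v > θ. Put x = 2^p|S|/n. Then

$$\mathbb E N'\le\theta+e^{(1+3x)/p}N .$$

*Proof.* Let π(u) be the target of u ∈ A. For v ∉ S put h_v = 0. For v ∈ S put h_v = k_v + k_{π(v)} if v ∈ A and π(v) ∈ S, and h_v = k_v otherwise. Define

$$y_v=h_v+\sum_{u\in A\setminus\{v\}:\ \pi(u)=v}k_u ,$$

and let D_v be the number of terms in the sum.

We have k′_v ≤ θ + y_v. Indeed, at most one contribution to k′_v is missing from y_v. It is k_v if v ∉ S, in which case v makes no call, or k_{π(v)} if π(v) ∉ S. Either is at most θ.

If D is binomial with at most |S| trials and success probability 1/n, then

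$$\mathbb E(1+D)^p\le\mathbb E\,2^{pD}\le e^x,\qquad \mathbb E(2+D)^p\le2^pe^x. \tag{4}$$

We also use $(\sum_{i=1}^m z_i)^p\le m^p\sum_i z_i^p$ for nonnegative z_i.

For v ∉ S, the quantity y_v has D_v nonzero terms. Conditioning in turn on each event π(u) = v and using (4) gives

$$\mathbb E y_v^p\le\sum_{u\in A}\frac{k_u^p}{n}\,e^x\le e^xN^p .$$

For v ∈ S there are 1 + D_v terms, and h_v is independent of D_v. In the same way,

$$\mathbb E y_v^p\le e^x\,\mathbb E h_v^p+2^pe^xN^p .$$

Moreover,

$$\mathbb E h_v^p\le k_v^p+\frac1n\sum_{w\in S}2^p(k_v^p+k_w^p)\le(1+x)k_v^p+2^pN^p .$$

Averaging over all v yields

$$\frac1n\sum_v\mathbb E y_v^p\le e^x(2+3x)N^p\le e^{1+3x}N^p .$$

Minkowski's inequality and Jensen's inequality finish the proof. ∎

We now group rounds by their number of calls, as in [KSSV, CP]. Keep a threshold θ, initially 2, and a counter of calls, initially 0. A round is *heavy* if its calls bring the counter above 2^{−p}n, and *light* otherwise. Its type is determined before its targets are drawn.

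After a heavy round, reset the counter to 0 and set θ to twice the new value of N. Define the potential

$$\Psi=N+p\theta .$$

**Light rounds.** Initially and after each reset, at most 2^{−p}n nodes have k_v > θ, by Markov's inequality. Let S consist of those nodes, the endpoints of all calls since then, and the current callers. Then x ≤ 3, and Lemma 7 gives

$$\mathbb E\Psi'\le(p+1)\theta+e^{10/p}N\le e^{10/p}\Psi .$$

**Heavy rounds.** Let S be the set of all nodes. Since Ψ′ = (2p + 1)N′,

$$\mathbb E\Psi'\le(2p+1)e^{(1+3\cdot2^p)/p}\Psi\le e^{3\cdot2^p}\Psi .$$

Let M be the expected number of calls. The expected number of heavy rounds is at most 2^pM/n. Applying Jensen's inequality in each round and summing gives

$$\mathbb E\ln\Psi_{\rm final}\le\ln(2p+1)+\frac{10t}{p}+\frac{3\cdot4^pM}{n}.$$

We always have Ψ ≥ 1, and a complete execution ends with Ψ ≥ n. So the left side is at least ½ ln n.

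A complete execution has at least n − 1 calls. Hence M ≥ n/4, and ln(2p + 1) ≤ 2^p ≤ 4^pM/n.

Choose p = max{2, ⌈40t/ln n⌉}. Then ¼ ln n ≤ 4^{p+1}M/n. Since p ≤ 2 + 40t/ln n,

$$M\ge4^{-4-40t/\ln n}\,n\ln n .\qquad\blacksquare$$
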